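\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\biboptions{sort&compress}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{A short proof that RB cone domains are simplicial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a proper cone $C$ in a finite-dimensional real vector space, let $D_C$ be the ordered set $-C$ with a least element adjoined. Keimel observed that $D_C$ is an FS-domain, and Chen proved that it is an RB-domain exactly when $C$ is simplicial. We give a shorter and more elementary proof of this classification. A monotone map with finitely many values takes comparable values at $x$ and $x+ha$, except for $x$ in a set of measure $o(h)$. When such maps approximate the identity, integrating their positive difference quotients produces a least upper bound of $0$ and $a$. The space is therefore a vector lattice, and its cone is simplicial. Rademacher's theorem, Lipschitz epigraphs, test functions and the cone of rank-one operators are not needed.
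\end{abstract}

\end{frontmatter}

\section{Introduction}

FS-domains and retracts of bifinite domains (RB-domains) express two ways of approximating a domain by finite data \cite{Jung1989,Jung1990,AbramskyJung1994}. Every RB-domain is an FS-domain, and the converse remained open for more than thirty years.

Keimel proposed to test the converse on ordered vector spaces. Given a cone $C$ in a finite-dimensional real vector space $V$, write $x\le y$ when $y-x\in C$, and adjoin a least element to the negative cone:
\[
        D_C=(-C)\cup\{\bot\}.
\]
He noted that $D_C$ is an FS-domain for proper $C$ and asked whether it is an RB-domain \cite[Proposition~5.4 and Problem~5.5]{Keimel2009}. The following answer is due to Chen \cite[Theorem~1.1]{Chen2026}.

\begin{theorem}\label{thm:main}
For every closed, convex, pointed and generating cone $C$ in a finite-dimensional real vector space, $D_C$ is an FS-domain. It is an RB-domain if and only if $C$ is simplicial.
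\end{theorem}

The difficult implication is that the RB property makes $C$ simplicial. Chen's proof extends the method by which Chen, Kou and Lyu \cite{ChenKouLyu2026} showed that the domain of closed disks is not RB. Deflations yield finite-valued monotone maps close to the identity. Such a map is cut into layers bounded by Lipschitz graphs, and the graphs are differentiated by Rademacher's theorem. An integration formula and an analysis of coinciding graphs place the averaged derivative in the cone generated by the positive rank-one operators. One then shows that this operator cone is closed, and that it contains the identity only for simplicial $C$. Independently, Abbadini \cite{Abbadini2026} treated the domain of formal squares, whose order comes from one particular cone in $\R^3$. He estimates the growth of an average radius by slicing and total variation, and obtains an explicit bound on the approximation error.

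We start from the same finite-valued monotone maps $Q$, but use them to construct suprema. There are two steps.
\begin{enumerate}
\item Fix $e$ in the interior of $C$ and let $-e\le a\le e$. If $Q(x)$ and $Q(x+ha)$ are incomparable, then the fibre of $Q$ through $x$ meets the line $x+\R e$ in an interval of length at most $2h$. By Fubini's theorem, such points $x$ form a set of measure $o(h)$.
\item Integrate $(Q(x+ha)-Q(x))/h$ over the points of $[-e,e]$ at which it lies in $C$. Up to errors that vanish as $Q\to\id$, the result is above $0$ and $a$ by the first step, and below every upper bound of $0$ and $a$ by monotonicity.
\end{enumerate}
Thus $V$ is a vector lattice, and $C$ is simplicial by a classical theorem of Yudin \cite{Yudin1939}, whose short proof we include.

The underlying principle, that only interfaces between two values matter to first order, is present in \cite[Lemma~4.6]{Chen2026} and is described informally in \cite[Section~3]{Abbadini2026}. Abbadini also works with averaged difference quotients. Our contribution is the direct estimate in the first step and the construction in the second. The remaining, routine parts of the theorem follow \cite{Keimel2009,Chen2026}, with some shortening.

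Section~\ref{sec:prelim} fixes notation and states the standard results we use. Section~\ref{sec:order} proves the FS property and derives local approximations from deflations. Section~\ref{sec:obstruction} contains the new argument, and Section~\ref{sec:classification} completes the classification.

\section{Preliminaries on domains and cones}\label{sec:prelim}

Our terminology for dcpos, Scott-continuity and the way-below relation $\ll$ is that of \cite{AbramskyJung1994}. A \emph{domain} is a continuous dcpo. An \emph{approximate identity} on a dcpo $D$ is a directed family of Scott-continuous self-maps with pointwise supremum $\id_D$. A finite set $M\subseteq D$ \emph{separates} a map $f$ from the identity if every $x\in D$ satisfies $f(x)\le m\le x$ for some $m\in M$. An \emph{FS-domain} is a domain with an approximate identity each of whose members has such a finite separating set. A \emph{deflation} is a Scott-continuous map $r\le\id_D$ with finite image.

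\begin{theorem}[{\cite[Theorem~4.1]{Jung1989}}]\label{thm:jung}
A dcpo with a least element is an RB-domain if and only if it has an approximate identity consisting of deflations.
\end{theorem}

From now on $V$ has dimension $d\ge1$, and the cone $C\subseteq V$ is \emph{proper}: it is closed and convex, $C\cap(-C)=\{0\}$, and $C-C=V$. It is \emph{simplicial} if it consists of the nonnegative combinations of some basis. Monotonicity and comparability always refer to the cone order, and $[u,v]=\{x:u\le x\le v\}$. A nonzero $v\in C$ is \emph{extreme} if $[0,v]\subseteq\R_+v$.

\begin{theorem}[{Minkowski; see \cite[Theorem~18.5]{Rockafellar1970}}]\label{thm:minkowski}
Every element of a proper cone is a finite sum of extreme vectors.
\end{theorem}

Since $C$ is convex and generating, it has an interior point $e$, which we fix. We use the \emph{order-unit norm}
\[
        \|x\|=\min\{t\ge0:-te\le x\le te\}.
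\]
The minimum exists because $e$ is interior and $C$ is closed, and it vanishes only at $0$ because $C$ is pointed. Thus
\begin{equation}\label{eq:norm}
        \|x-y\|\le t\quad\Longleftrightarrow\quad y-te\le x\le y+te
        \qquad(t\ge0).
\end{equation}
The closed unit ball is $B=[-e,e]$. Every order interval is a closed subset of a multiple of $B$, hence compact.

We write $|A|$ for the Lebesgue measure of $A\subseteq V$, normalized by $|B|=1$. Integration of $V$-valued functions preserves the order, since $C$ is an intersection of closed linear half-spaces.

\section{The order of the cone domain and local approximation}\label{sec:order}

\subsection{Directed suprema}

\begin{lemma}[Continuity]\label{lem:domain}
Every directed set $A\subseteq-C$ has a supremum in $V$, and $\sup A\in\overline A\subseteq-C$. The poset $D_C$ is a domain, and $x-te\ll x$ for all $x\in-C$ and $t>0$.
\end{lemma}

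\begin{proof}
By directedness, the compact sets $\overline A\cap[a,0]$, $a\in A$, have the finite intersection property. A common point $z$ is an upper bound of $A$. If $w$ is any upper bound, the closed set $w-C$ contains $A$ and hence $z$. So $z=\sup A$. Removing $\bot$ from a directed set other than $\{\bot\}$ leaves a directed set with the same upper bounds, so $D_C$ is a dcpo.

If $x\le z$ and $t>0$, choose $a\in A$ with $\|a-z\|\le t$. Then $x-te\le z-te\le a$, which proves $x-te\ll x$. The chain $(x-te)_{t>0}$ has supremum $x$ because $C$ is closed. It is therefore cofinal in $\{y:y\ll x\}$, and this set is directed with supremum $x$. Finally, $\bot\ll\bot$.
\end{proof}

\begin{lemma}[Finite nets]\label{lem:net}
For bounded $K\subseteq-C$ and $\delta>0$, there is a finite set $M\subseteq-C$ such that every $x\in K$ satisfies $x-\delta e\le m\le x$ for some $m\in M$.
\end{lemma}

\begin{proof}
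Cover $K$ by finitely many balls of radius $\delta/2$ with centres $y_j\in K$. By \eqref{eq:norm}, the points $y_j-\frac\delta2e$ will do.
\end{proof}

\subsection{The FS property}

Put $U_n=\{x\in-C:\|x\|<n\}$. The next lemma serves both for the FS property and for the simplicial case.

\begin{lemma}[Truncation]\label{lem:truncation}
Let $g_1\le g_2\le\cdots$ be an approximate identity on the dcpo $-C$. Define $f_n:D_C\to D_C$ to be $g_n$ on $U_n$ and $\bot$ elsewhere. Then $(f_n)$ is an approximate identity on $D_C$.
\end{lemma}

\begin{proof}
Since $x\le y\le0$ implies $\|y\|\le\|x\|$, the set $U_n$ is an upper set of $D_C$, and $f_n$ is monotone. Let $A\subseteq D_C$ be directed. If $\sup A\notin U_n$, then $f_n$ equals $\bot$ on $A$ and at $\sup A$. If $\sup A\in U_n$, then $A$ meets $U_n$ by Lemma~\ref{lem:domain}, so $A\cap U_n$ is cofinal in $A$ and the Scott-continuity of $g_n$ applies. In both cases $f_n(\sup A)=\sup f_n(A)$. As the sets $U_n$ increase to $-C$, the maps $f_n$ increase to the identity.
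\end{proof}

\begin{proposition}[Keimel]\label{prop:FS}
$D_C$ is an FS-domain.
\end{proposition}

\begin{proof}
Translations preserve suprema, so Lemma~\ref{lem:truncation} applies to $g_n(x)=x-e/n$. Take $M$ from Lemma~\ref{lem:net} with $K=U_n$ and $\delta=1/n$. Then $M\cup\{\bot\}$ separates $f_n$ from the identity.
\end{proof}

\subsection{Local approximation by deflations}

The following is a form of \cite[Proposition~3.6]{Chen2026}. We prove it with a finite test set, as in \cite[Section~4]{Abbadini2026}.

\begin{proposition}\label{prop:approx}
If $D_C$ is an RB-domain, then for each $\eps>0$ there is a finite-valued monotone map $Q:2B\to V$ with $\|Q(x)-x\|\le\eps$ for all $x\in2B$.
\end{proposition}

\begin{proof}
Take $M$ from Lemma~\ref{lem:net} with $K=[-4e,0]=2B-2e$ and $\delta=\eps/2$. Since $M$ is finite and $m-\delta e\ll m$, Theorem~\ref{thm:jung} provides one deflation $r$ with $m-\delta e\le r(m)$ for all $m\in M$. For $x\in K$ and a corresponding $m\in M$,
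\[
        x-\eps e\le m-\delta e\le r(m)\le r(x)\le x.
\]
In particular $r(x)\ne\bot$. Put $Q(x)=r(x-2e)+2e$ for $x\in2B$.
\end{proof}

\section{A lattice obstruction}\label{sec:obstruction}

\subsection{Lattice cones}

We first recall why it suffices to construct suprema. The result and its proof by disjointness of extreme vectors are classical \cite{Yudin1939,AliprantisTourky2007}.

\begin{lemma}[Yudin]\label{lem:yudin}
If $\{0,a\}$ has a supremum in $V$ for every $a\in V$, then $C$ is simplicial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:minkowski}, $V$ has a basis $v_1,\ldots,v_d$ of extreme vectors, and it is enough to show that every extreme vector is a positive multiple of one of them. Suppose that $u=\sum_jt_jv_j$ is an extreme vector which is not. With $w_j=|t_j|v_j$ we have
\[
        u\le w_1+\cdots+w_d,
        \qquad
        [0,u]\cap[0,w_j]=\{0\}\quad(1\le j\le d).
\]
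Whenever $u\le w_j+s$ with $s\ge0$, both $u$ and $w_j$ are upper bounds of $\{0,u-s\}$. The supremum of this pair thus lies in $[0,u]\cap[0,w_j]$ and equals $0$, so $u\le s$. We may therefore delete the summands $w_j$ one at a time. This leaves $u\le0$, a contradiction.
\end{proof}

\subsection{Thin points of order-convex sets}

A set $A\subseteq V$ is \emph{order-convex} if $[p,q]\subseteq A$ for all $p,q\in A$.

\begin{lemma}[Thin points are rare]\label{lem:thin}
A bounded order-convex set $A\subseteq V$ is Lebesgue measurable, and the set
\[
        A_h=\{x\in A:x-he\notin A\text{ and }x+he\notin A\}
\]
satisfies $|A_h|=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that $x-se$ and $x+te$ lie in $\overline A$, where $s,t>0$. Choose $p,q\in A$ within distance $\rho=\min(s,t)/2$ of these two points, respectively. By \eqref{eq:norm}, $x+\rho B\subseteq[p,q]\subseteq A$, so $x$ is interior to $A$. Hence each line parallel to $e$ contains at most two points of the closed set $\partial A$. By Fubini's theorem $\partial A$ is null, and $A$ is measurable.

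Write $V=\R e\oplus W$, with Lebesgue measure on $W$ scaled so that $dx=dt\,dz$ for $x=te+z$. For each $z\in W$, the set $\{t:te+z\in A\}$ is an interval; let $\ell(z)$ be its length. If the line $z+\R e$ meets $A_h$, then $\ell(z)\le2h$. Fubini's theorem gives
\[
        |A_h|\le\int_{\{\ell\le2h\}}\ell(z)\,dz
        \le2h\int_{\{0<\ell\le2h\}}dz .
\]
The bounded sets $\{0<\ell\le2h\}$ decrease to the empty set as $h\downarrow0$, so the last integral tends to $0$.
\end{proof}

\subsection{Suprema from finite-valued monotone maps}

\begin{lemma}[Nearby values are mostly comparable]\label{lem:comparable}
Let $Q:2B\to V$ be finite-valued and monotone, and let $a\in B$. Then $Q$ is measurable, and the sets
\[
        T_h=\{x\in B:Q(x)\text{ and }Q(x+ha)\text{ are incomparable}\},
        \qquad 0<h\le1,
\]
satisfy $|T_h|=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Since $2B$ is an order interval and $Q$ is monotone, the fibres of $Q$ are bounded and order-convex, hence measurable. For $x\in B$ we have
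\[
        Q(x-he)\le Q(x+ha)\le Q(x+he).
\]
If $x\in T_h$, neither outer term can equal $Q(x)$. Thus $x\in A_h$, where $A$ is the fibre containing $x$. Now apply Lemma~\ref{lem:thin} to each of the finitely many fibres.
\end{proof}

\begin{proposition}[Averaging]\label{prop:lattice}
Suppose that for each $\eps>0$ there is a finite-valued monotone map $Q:2B\to V$ with $\|Q(x)-x\|\le\eps$ for all $x\in2B$. Then $\{0,a\}$ has a supremum in $V$ for every $a\in V$. Consequently $C$ is simplicial.
\end{proposition}

\begin{proof}
By scaling, assume $a\in B$. Fix $\eps\in(0,1]$ and a corresponding $Q$. By Lemma~\ref{lem:comparable}, choose $0<h\le\eps$ with $|T_h|\le h$. Put $E=Q-\id$, and for $b\in V$ with $\eps\|b\|\le1$ define
\[
        \Delta_b(x)=\frac{Q(x+hb)-Q(x)}h=b+\frac{E(x+hb)-E(x)}h
        \qquad(x\in B).
\]
The balls $B$ and $B+hb$ have measure $1$, and both contain $(1-h\|b\|)B$, which has measure $(1-h\|b\|)^d\ge1-dh\|b\|$. Their symmetric difference therefore has measure at most $2dh\|b\|$, and
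\begin{equation}\label{eq:mean}
        \left\|\int_B\Delta_b-b\right\|
        =\frac1h\left\|\int_{B+hb}E-\int_BE\right\|
        \le2d\eps\|b\|.
\end{equation}
Our candidate for an approximate supremum is
\[
        c_\eps=\int_S\Delta_a\ \ge0,
        \qquad\text{where }S=\{x\in B:\Delta_a(x)\ge0\}.
\]

On $B\setminus(S\cup T_h)$ we have $\Delta_a\le0$. On $T_h$, which has measure at most $h$, we have $\|\Delta_a\|\le1+2\eps/h\le3\eps/h$. Hence $\int_B\Delta_a\le c_\eps+3\eps e$, and \eqref{eq:mean} gives
\begin{equation}\label{eq:lower}
        c_\eps\ge a-(2d+3)\eps e.
\end{equation}

Next let $b$ be any upper bound of $\{0,a\}$ with $\eps\|b\|\le1$. Monotonicity of $Q$ gives $\Delta_b\ge\Delta_a$ and $\Delta_b\ge0$ throughout $B$. By \eqref{eq:mean} again,
\begin{equation}\label{eq:upper}
        c_\eps\le\int_S\Delta_b\le\int_B\Delta_b\le b+2d\eps\|b\|e.
\end{equation}

Taking $b=e$ shows that all the vectors $c_\eps$ lie in the compact interval $[0,(2d+1)e]$. So $c_\eps\to c\ge0$ along some sequence $\eps\to0$. Since $C$ is closed, \eqref{eq:lower} gives $c\ge a$. The vectors $c_\eps$ do not depend on $b$, and any fixed $b$ satisfies $\eps\|b\|\le1$ for small $\eps$. Thus \eqref{eq:upper} gives $c\le b$ for every upper bound $b$ of $\{0,a\}$. Hence $c=\sup\{0,a\}$, and Lemma~\ref{lem:yudin} shows that $C$ is simplicial.
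\end{proof}

We also recover the local obstruction of \cite[Corollary~4.8]{Chen2026} in full.

\begin{corollary}\label{cor:local}
If finite-valued monotone maps $Q_n:\Omega\to V$ converge locally uniformly to the identity on a nonempty open set $\Omega\subseteq V$, then $C$ is simplicial.
\end{corollary}

\begin{proof}
Choose $p$ and $\rho>0$ with $p+2\rho B\subseteq\Omega$, and apply Proposition~\ref{prop:lattice} to the maps $x\mapsto(Q_n(p+\rho x)-p)/\rho$.
\end{proof}

\section{The classification and its consequences}\label{sec:classification}

\subsection{Simplicial cones}

For the converse we use dyadic rounding, as in \cite[Lemma~5.1]{Chen2026}.

\begin{proposition}\label{prop:simplicial}
The domain $D_C$ of a simplicial cone $C$ is an RB-domain.
\end{proposition}

\begin{proof}
Choose coordinates in which $C=\R_+^d$; suprema are then computed coordinatewise. Let $s_n(t)$ be the largest integer multiple of $2^{-n}$ strictly below $t$. The function $s_n$ is nondecreasing and left-continuous, and $s_n(t)$ increases to $t$ as $n\to\infty$. Hence the maps
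\[
        g_n(x)=(s_n(x_1),\ldots,s_n(x_d))
\]
form an increasing approximate identity on $-C$. Each $g_n$ takes finitely many values on the bounded set $U_n$. The maps $f_n$ of Lemma~\ref{lem:truncation} are therefore deflations, and Theorem~\ref{thm:jung} applies.
\end{proof}

\subsection{Proof of the theorem and examples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:FS}, $D_C$ is an FS-domain. If it is an RB-domain, Proposition~\ref{prop:approx} supplies the hypothesis of Proposition~\ref{prop:lattice}, so $C$ is simplicial. The converse is Proposition~\ref{prop:simplicial}.
\end{proof}

\begin{example}[Round and square cones]
A simplicial cone in $\R^3$ has three extreme rays. The Lorentz cone $\{t\ge(x^2+y^2)^{1/2}\}$ has infinitely many, and the cone $\{t\ge\max(|x|,|y|)\}$ has four. Both therefore give FS-domains that are not RB-domains.

Apart from their least elements, the disk domain and the formal-square domain are subsets of $\R^3$ with nonempty interior, ordered by these two cones respectively. In either domain, an approximate identity of deflations would converge uniformly on compact subsets of the interior; see \cite[Section~3]{ChenKouLyu2026} and \cite[Section~4]{Abbadini2026}. Corollary~\ref{cor:local} thus also shows that neither is an RB-domain.
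\end{example}

\end{document}
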